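\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1.}\ }
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Fesenko's groups and APF extensions]
{On Fesenko's groups and arithmetically profinite extensions:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $q$ be a power of a prime $p$, and let $T$ be the group of continuous
automorphisms of $\Fp((t))$ of the form
$$t\mapsto t+a_1t^{1+q}+a_2t^{1+2q}+\dots,\qquad a_i\in\Fp .$$
It is a closed subgroup of the Nottingham group. Fesenko [4, sect.~7]
proved that for $q>p$ a totally ramified Galois extension with group $T$
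of an unramified $p$-adic field is deeply ramified and arithmetically
profinite, and contains no infinite $p$-adic analytic extension of a
finite extension of the base. This answered a question of Coates and
Greenberg [2].

The hard part is to show that $T$ is \emph{hereditarily just infinite}:
its open subgroups have no nontrivial closed normal subgroups of infinite
index. In [4] this takes an expansion of commutators, a combinatorial
lemma on the exponents that occur, and an elimination of unwanted terms
in several stages. Griffin [5] obtained the expansion in another way and
kept the other two steps. Both proofs need $p>2$. The case $p=2$ is left
open in [5, sect.~4], and it is excluded in [6] as well.

The proof below uses neither the combinatorial lemma nor the elimination,
and it works for every $p$. We transfer the problem to the abelian group
of principal units. There one linear equation puts each unwanted factor
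into the given subgroup on its own, and what remains of a commutator is
read off from two coefficients of a logarithm. The transfer is set up in
sect.~1, and the group theory is done in sect.~2. In sect.~3 we prove
Fesenko's theorem. Sect.~4 is not needed for that proof; it treats the
existence of the extensions and the question of Coates and Greenberg.

Several ideas are borrowed. From [4] come the plan of finding elements of
every large depth, the role of the coefficient $i-j$ at depth $q(i+j)$,
and Lemma~1(3). The approximation step in Lemma~3 is close to a lemma of
Fesenko quoted as [5, Lemma~4.3]. Comparing $\sigma\tau$ with
$\tau\sigma$ instead of inverting series is the method of [5]. Sect.~3
is a shorter form of Fesenko's adaptation of an argument of Sen [8].
Bijective cocycles such as the one in sect.~1 are familiar from the theory
of braces; for the Nottingham group see [1].

\sect{1}
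Let $v$ be the valuation of $\Fp((t))$ and put $U_n=1+t^n\Fp[[t]]$.
For a positive integer $e$, let $e_p$ be the largest power of $p$
dividing $e$. Dots stand for higher terms, and
$[\sigma,\tau]=\sigma\tau\sigma^{-1}\tau^{-1}$.

Since $u(t^q)=u(t)^q$, the formula $\sigma(t)=t\,c(\sigma)^q$ defines a
bijection $c\colon T\to U_1$. It satisfies
\begin{equation}
c(\sigma\tau)=c(\sigma)\cdot\sigma(c(\tau)).\tag{A}
\end{equation}
The \emph{depth} of $\sigma$ is $d(\sigma)=v(c(\sigma)-1)$. The set
$T_n=c^{-1}(U_n)$ is the kernel of the action of $T$ on
$\Fp[[t]]/(t^{qn+1})$, so it is an open normal subgroup. By (A),
$\sigma T_n=\tau T_n$ if and only if $c(\sigma)\equiv c(\tau)\bmod U_n$.
In particular $|T_n:T_{n+1}|=p$. Hence a closed subgroup with elements of
every depth $\ge n$ contains $T_n$.

If $\sigma$ has depth $d$, then
\begin{equation}
\sigma(t^e)-t^e=t^e\bigl(c(\sigma)^{qe}-1\bigr)
\quad\text{lies in $t^e\,\Fp[[t^{qe_p}]]$ and has valuation $e+qde_p$.}
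\tag{B}
\end{equation}
So for $f\in t\Fp[[t]]$ we have $v(\sigma f-f)\ge v(f)+qd$, with equality
if $p\nmid v(f)$. In particular $\sigma(u)/u\in U_{n+qd}$ for $u\in U_n$.

\begin{lemma}
{\rm(1)} The map $c$ induces a group isomorphism
$T_n/T_{(q+1)n}\to U_n/U_{(q+1)n}$.

{\rm(2)} If $\sigma\in T$, $\tau\in T_n$ and $u=c(\tau)$, then
$$c(\sigma\tau\sigma^{-1})\equiv\sigma(u),\qquad
c([\sigma,\tau])\equiv\sigma(u)/u\qquad\bmod U_{qn+1}.$$

{\rm(3)} $d(\sigma^p)=p\,d(\sigma)$ for all $\sigma\in T$.
\end{lemma}

\begin{proof}
(1) follows from (A) and the last estimate.

(2) Put $\tau'=\sigma\tau\sigma^{-1}\in T_n$. Applying (A) to
$\tau'\sigma=\sigma\tau$ gives
$c(\tau')\,\tau'(c(\sigma))=c(\sigma)\,\sigma(u)$, and
$\tau'(c(\sigma))\equiv c(\sigma)\bmod U_{qn+1}$. This is the first
congruence. The second follows by (1).

(3) We have $\sigma^p(t)-t=(\sigma-1)^p(t)$. Each application of
$\sigma-1$ raises the valuation by exactly $q\,d(\sigma)$, because the
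valuation stays congruent to $1$ modulo $p$.
\end{proof}

\sect{2}
We use the fact that a pro-$p$-group is $p$-adic analytic if and only if
it has finite rank, that is, the numbers of generators of its closed
subgroups are bounded [3, Ch.~8].

\begin{proposition}
Let $q\ge4$.

{\rm(1)} No open subgroup of $T$ is $p$-adic analytic.

{\rm(2)} The group $T$ is hereditarily just infinite.
\end{proposition}

\noindent\emph{Proof.}
(1) An open subgroup contains $T_n$ for all large $n$, and
$T_n/T_{2n}\simeq U_n/U_{2n}\simeq\Fp^{\,n}$.

(2) Let $H\ne1$ be a closed subgroup normalized by some $T_k$. Fix
$\rho\ne1$ in $H$ and put $d=d(\rho)$. We must show that $H$ has an
element of depth $N$ for every large $N$. Given $N\ge4k$, put
$$n=\lceil N/4\rceil,\qquad V=c(H\cap T_n)\,U_{N+1}.$$
Since $qn\ge N$ and $n\ge k$, Lemma~1 shows that \emph{$V$ is a
$T_k$-stable subgroup of $U_n$ which contains $\rho(u)/u$ for every
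$u\in U_n$.} It is enough to find an element of $U_N\setminus U_{N+1}$
in $V$.

\begin{lemma}
If $e>N/4+2qde_p$, then $1-t^e\in V$.
\end{lemma}

\begin{proof}
Put $s=qde_p$, and at first assume only that $e>N/4+s$. By (B), the
operator $\rho-1$ takes $t^{e-s}\Fp[[t^{qe_p}]]$ into
$t^{e}\Fp[[t^{qe_p}]]$ and raises the valuation of each monomial by
exactly $s$. So we can solve
$$\rho(b)-b=t^e,\qquad b\in t^{e-s}\,\Fp[[t^{qe_p}]],$$
term by term. As $1-b\in U_n$, the group $V$ contains
$$\frac{\rho(1-b)}{1-b}=1-\frac{t^e}{1-b}=(1-t^e)(1-g),
\qquad\text{where}\quad g=\sum_{\lambda,\mu\ge1}t^{\lambda e}b^{\mu}.$$
Here $v(g)=2e-s$, so we have already proved that
\begin{equation}
1-t^e\in V\quad\text{whenever}\quad e>N/2+qde_p.\tag{C}
\end{equation}

Now let $e>N/4+2s$. A monomial $t^f$ of $g$ with $f\le N$ comes from a
term with $\lambda+\mu\le3$, so $f\equiv2e$ or $3e\bmod qe_p$. Since
$q>3$, this gives $f_p\le3e_p$. Therefore
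$f\ge2e-s>N/2+3s\ge N/2+qdf_p$, and $1-t^f\in V$ by (C). All these $f$
exceed $N/2$, so modulo $U_{N+1}$ the unit $1-g$ is a product of powers
of the $1-t^f$. Thus $1-g\in V$, and hence $1-t^e\in V$.
\end{proof}

Taking $e=N$, we see that $H$ has elements of every large depth which is
not divisible by $q^4$.

\begin{lemma}
$[T_l,T_l]\le H\,T_{(q^2+1)l}$ for all large $l$.
\end{lemma}

\begin{proof}
Let $\sigma\in T_l$. If $t^e$ is the lowest monomial of $c(\sigma)$ with
$q\nmid e$, then $H$ has an element of depth $e$. By (A), multiplying
$\sigma$ on the right by a suitable power of this element removes $t^e$
and keeps the lower terms. Repeating this and passing to the limit, we
find that every element of $T_l/(H\cap T_l)$ has a representative
$\sigma$ with $c(\sigma)\in\Fp[[t^q]]$. For two such representatives,
(A) and (B) give
$$c(\sigma\tau)\equiv c(\sigma)c(\tau)\equiv c(\tau\sigma)
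\quad\bmod U_{l+q^2l},$$
so they commute modulo $T_{(q^2+1)l}$.
\end{proof}

It remains to treat large $N$ divisible by $q^4$. Put $m=q$ if $p>2$ and
$m=2q$ if $p=2$. Then $q^2$ divides $N/m$, and we can write
$$N=m(i+j),\qquad i\equiv1,\quad j\equiv-1\ \bmod q^2,\qquad
|i-j|\le q^2.$$
Put $l=\min(i,j)$, so that $l\ge N/(2m)-q^2\ge N/(4q)-q^2$. For large $N$,
Lemma~3 applies to $l$, we have $l\ge k$, and
\begin{equation}
(q+1)l>N/4+2q^3d,\qquad (q^2+1)l>N.\tag{D}
\end{equation}
Define $\sigma,\tau\in T_l$ by $c(\sigma)=1-t^j$ and $c(\tau)=1-t^i$.
By (D) and Lemmas~1(1) and~3, the commutator
$\gamma=(\tau\sigma)^{-1}\sigma\tau$ lies in
$T_n\cap HT_{N+1}=(H\cap T_n)T_{N+1}$. Hence $c(\gamma)\in V$, and $V$
also contains $(\tau\sigma)(c(\gamma))=c(\sigma\tau)/c(\tau\sigma)$.
By (A), this unit is the image of
$$\Phi=\frac{1-X(1-Y^q)^i}{1-X}\cdot\frac{1-Y}{1-Y(1-X^q)^j}$$
under the map $\Z[[X,Y]]\to\Fp[[t]]$, $X\mapsto t^i$, $Y\mapsto t^j$.

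The series $\Phi-1$ lies in the ideal $(XY^q,X^qY)$. Removing its
monomials in order of degree, we get a factorization
$$\Phi=\prod(1-X^\alpha Y^\beta)^{n_{\alpha\beta}},\qquad
n_{\alpha\beta}\in\Z,\quad \alpha,\beta\ge1,\quad\alpha+\beta\ge q+1.$$
Every factor with $\alpha\ne\beta$ is mapped into $V$. Indeed, put
$e=\alpha i+\beta j$. If $e>N$ there is nothing to prove. If $e\le N$,
then $\alpha+\beta\le q^2$ by (D), so
$e\equiv\alpha-\beta\not\equiv0\bmod q^2$. Thus $e_p<q^2$ and
$e\ge(q+1)l$, and Lemma~2 applies by (D).

Consequently the product $\Delta$ of the factors with $\alpha=\beta$ is
mapped into $V$ too. In $\mathbb Q[[X,Y]]$, the series $\log\Delta$
consists of those terms of $\log\Phi$ in which $X$ and $Y$ have equal
exponents. Put $W=(XY)^q$. The terms of this kind in
$$\log\bigl(1-X(1-Y^q)^i\bigr)
=-\sum_{\alpha\ge1}\frac{X^\alpha(1-Y^q)^{i\alpha}}{\alpha}$$
come from $\alpha=q,2q,\dots$, and their sum is
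$iW+(i/2-qi^2)W^2+\dots$. Therefore
$$\log\Delta\equiv(j-i)\log(1-W)-q(i^2-j^2)W^2\quad\bmod W^3 .$$
We exponentiate and use $j-i\equiv-2\bmod q^2$. In $\Z[[W]]$ this gives
$$\Delta\equiv(1-W)^{j-i}\equiv(1-W)^{-2}\equiv1+2W+3W^2
\quad\bmod(p,W^3).$$
If $p>2$, then $W\mapsto t^N$ and $\Delta\mapsto1+2t^N+\dots$.
If $p=2$, then $W\mapsto t^{N/2}$ and $\Delta\mapsto1+t^N+\dots$.
In both cases $V$ meets $U_N\setminus U_{N+1}$, and the Proposition is
proved. \qed

\sect{3}
Let $L/F$ be a Galois extension of a finite extension $F$ of $\Qp$, with
group $G$ and upper ramification groups $G^x$. It is \emph{deeply
ramified} if the breaks of this filtration are unbounded, and
\emph{arithmetically profinite} if every $G^x$ is open. We need the
following standard facts [9, Ch.~IV, \S3 and Ch.~XV, \S2].

\begin{itemize}
\item[(a)] The upper filtration is compatible with quotients, and
$\bigcap_x G^x=1$. For a totally ramified $p$-extension, $G^0=G^1=G$.
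\item[(b)] For a finite subextension $K/F$ with Herbrand function $\psi$
we have $G^y\cap G(L/K)=G(L/K)^{\psi(y)}$. If $K/F$ is Galois and totally
ramified, then $\psi(y)=\int_0^y|G(K/F):G(K/F)^z|\,dz$, and $\psi$ takes
integers to integers.
\item[(c)] For a finite abelian extension of $K$ with group $A$ and an
integer $a\ge1$, the reciprocity map takes the $a$th group of principal
units $U_{a,K}$ onto $A^a$.
\end{itemize}

\begin{theorem}
Let $p$ be any prime and $q=p^r>p$. Let $F$ be a finite unramified
extension of $\Qp$, and let $L/F$ be a totally ramified Galois extension
with group $G\simeq T$. Then:

{\rm(1)} $L/F$ is deeply ramified.

{\rm(2)} $L/F$ is arithmetically profinite, and there is no infinite
Galois extension $E/K$ with $p$-adic analytic group such that
$F\subset K\subset E\subset L$ and $K/F$ is finite.
\end{theorem}

\begin{proof}
(1) Identify $G$ with $T$. For an integer $x\ge0$, let $n_x$ be the least
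depth of an element of $G^x$, with $n_x=\infty$ if $G^x=1$. Then
$n_0=n_1=1$. We prove by induction that $n_{x+1}\le pn_x<\infty$.

Suppose this holds for $x$. Put $n=n_x$, let $K$ be the fixed field of
$T_n$, and put $e=|K:F|$. Since $F/\Qp$ is unramified, $e$ is the absolute
ramification index of $K$. For $y\ge x$ we have $G^y\le T_n$. So by (a)
and (b), $G^y=G(L/K)^{\psi(y)}$ for these $y$, and $\psi$ has slope $e$
on $[x,\infty)$. Thus
$$a=\psi(x+1)\ge e,\qquad \psi(x+2)=a+e,$$
and the images of $G^{x+1}$ and $G^{x+2}$ in the abelian group
$A=T_n/T_{(q+1)n}$ are $A^a$ and $A^{a+e}$. Since $pa\ge a+e$, the
binomial formula gives $(U_{a,K})^p\le U_{a+e,K}$. By (c),
$$\sigma^p\in G^{x+2}\,T_{(q+1)n}\qquad\text{for all }\sigma\in G^{x+1}.$$
Choose $\sigma$ of depth $n_{x+1}$. Then $\sigma^p$ has depth
$pn_{x+1}\le p^2n<(q+1)n$, so $G^{x+2}$ has an element of the same depth.
Hence $n_{x+2}\le pn_{x+1}$, which completes the induction.

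So all the $G^x$ are nontrivial. Their intersection is trivial, and
therefore the breaks are unbounded.

(2) By (1) and the Proposition, the closed normal subgroups $G^x$ are
open. Suppose that $K/F$ is finite and that $E/K$ is an infinite Galois
extension inside $L$. Then $G(L/E)$ is a closed normal subgroup of
infinite index in the open subgroup $G(L/K)$. By the Proposition, $G(L/E)$
is trivial and $G(E/K)=G(L/K)$ is not $p$-adic analytic.
\end{proof}

\sect{4}
We check that an extension $L/F$ as in the Theorem exists whenever
$f=|F:\Qp|\ge q$. For odd $p$ the argument is that of [4].

If $d(\sigma)=1$ and $d(\tau)=i\ge2$ is prime to $p$, then
$d([\sigma,\tau])=i+q$ by Lemma~1(2). Together with Lemma~1(3), this shows
that the Frattini subgroup of $T$ has elements of all depths, except
possibly those which are at most $q+1$ and prime to $p$. So $T$ is
generated by $q+1-q/p$ elements.

Let $P$ be the Galois group of the maximal $p$-extension of $F$, and let
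$\eta\colon P\to\Z/p$ be a nonzero unramified character. A surjection
$P\to T$ defines a totally ramified extension as soon as it kills an
element on which $\eta$ is nonzero. If $p>2$, then $P$ is free of rank
$f+1$ by Shafarevich's theorem [10, Ch.~II, \S5.6]. We kill one basis
element on which $\eta$ is nonzero and send the others to generators
of $T$.

If $p=2$, the cyclotomic character maps $P$ onto $\Z_2^*$. By the
classification of Demushkin groups [7], $P$ has generators
$x_1,\dots,x_{f+2}$ and the single relation
$$x_1^2x_2^4[x_2,x_3][x_4,x_5]\cdots\ \ (f\text{ odd}),\qquad
x_1^2[x_1,x_2]x_3^4[x_3,x_4][x_5,x_6]\cdots\ \ (f\text{ even}),$$
and the cyclotomic character is trivial on all generators but $x_1,x_3$
(respectively $x_2,x_4$). So the four characters $P\to\Z/2$ which vanish
on the other $f$ generators are those coming from the totally ramified
extension $F(\mu_{2^\infty})/F$. Hence $\eta(x)\ne0$ for some $x$ among
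those $f$ generators. We kill $x_1,x_2$ (respectively $x_1,x_3$) and one
entry of each commutator from $[x_4,x_5]$ (respectively $[x_5,x_6]$)
onwards, choosing the entries so that $x$ is killed. The quotient is free
of rank $\lfloor f/2\rfloor+1\ge q/2+1$, so it maps onto $T$.

The answer given in [4] to the question of [2, p.~144] now follows for
every $p$.

\begin{corollary}
Every finite extension $K$ of $\Qp$ has a deeply ramified, arithmetically
profinite Galois $p$-extension $M$ with the following property: no
subfield of $M$ is an infinite Galois extension, with $p$-adic analytic
group, of a finite extension of $\Qp$.
\end{corollary}

\begin{proof}
Take $L/F$ as above with $f=q$. Its conjugates $L_1,\dots,L_s$ over $\Qp$
satisfy the hypotheses of the Theorem, and $M=KL_1\cdots L_s$ is a Galois
$p$-extension of $K$. Let $\Gamma$ be an open subgroup of $G(M/KF)$. The
restrictions $r_a\colon\Gamma\to G(L_a/F)$ have open images. Put
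$\Gamma_0=\Gamma$ and $\Gamma_a=\Gamma_{a-1}\cap\ker r_a$, so that
$\Gamma_s=1$. By the Proposition, each factor
$\Gamma_{a-1}/\Gamma_a\simeq r_a(\Gamma_{a-1})$ is trivial or open in $T$,
and has no infinite quotient of finite rank. Hence $\Gamma$ has no
infinite $p$-adic analytic quotient. A subfield of the kind excluded in
the statement would give such a quotient of some $\Gamma$ after composing
with $KF$, so there is none.

Now take $\Gamma=G(M/KF)$ and $B=G(M/K)^x\le\Gamma$, where $x\ge0$. By (b),
applied to an algebraic closure of $\Qp$, the group $r_a(B)$ is open in
some $G(L_a/F)^y$. So it is open in $T$ by the Theorem. Lemma~1(2) shows
that no open subgroup of $T$ is abelian. If $r_a(\Gamma_{a-1})\ne1$, it
follows that
$$r_a(B\cap\Gamma_{a-1})\ge[r_a(B),r_a(\Gamma_{a-1})]\ne1,$$
and so $r_a(B\cap\Gamma_{a-1})$ is open by the Proposition. Thus $B$ has
finite index in $\Gamma$, and $M/K$ is arithmetically profinite. Being
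infinite, it is also deeply ramified.
\end{proof}

\bigskip
\centerline{\bf References}
\medskip

\begin{itemize}
\item[{[1]}] Aragona, R., Gavioli, N., Iannaccone, M., Nozzi, G.:
Near-rings and skew braces. Preprint, arXiv:2608.04874 (2026)

\item[{[2]}] Coates, J., Greenberg, R.:
Kummer theory for abelian varieties over local fields.
Invent. Math. {\bf 124}, 129--174 (1996)

\item[{[3]}] Dixon, J.D., du Sautoy, M.P.F., Mann, A., Segal, D.:
Analytic pro-$p$ groups, 2nd ed. Cambridge Univ. Press, Cambridge 1999

\item[{[4]}] Fesenko, I.:
On just infinite pro-$p$-groups and arithmetically profinite extensions
of local fields. J. Reine Angew. Math. {\bf 517}, 61--80 (1999).
Section numbers refer to arXiv:math/9802092

\item[{[5]}] Griffin, C.:
Some hereditarily just infinite subgroups of the Nottingham group.
Preprint, arXiv:math/0209193 (2002)

\item[{[6]}] Griffin, C.:
The Fesenko groups have finite width. arXiv:math/0310038 (2003)

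\item[{[7]}] Labute, J.P.:
Classification of Demushkin groups.
Canad. J. Math. {\bf 19}, 106--132 (1967)

\item[{[8]}] Sen, Sh.:
Ramification in $p$-adic Lie extensions.
Invent. Math. {\bf 17}, 44--50 (1972)

\item[{[9]}] Serre, J.-P.:
Local Fields. Springer, New York 1979

\item[{[10]}] Serre, J.-P.:
Galois Cohomology. Springer, Berlin 1997
\end{itemize}

\end{document}
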